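\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\cA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\he}{\hat{e}}
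\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title[Finite heat kernels and factorizations]{Finite heat kernels and factorizations of powers of the derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give an elementary proof of Iliev's classification of the operators $\mathcal{L}=\partial_x^N+u_{N-2}(x)\partial_x^{N-2}+\cdots+u_0(x)$ whose heat kernel expansion terminates. By comparing orders of poles at the origin of the spectral plane, we show that Hadamard's coefficients $H_k^j$ vanish for $kN-j>c$ exactly when $\partial_x^c$ has a factorization $\mathcal{U}\mathcal{V}$ into monic differential operators with $\mathcal{L}\mathcal{V}=\mathcal{V}\partial_x^N$. The descriptions of these operators by cuspidal spectral curves and by the Grassmannian $\mathrm{Gr}_0^{(N)}$ then follow from division of differential operators. The proof needs neither tau-functions nor the classification of commutative rings of differential operators, and it determines where the expansion stops.
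\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

For a few exceptional potentials, the short-time expansion of the heat kernel of $\pd_x^2+u(x)$ breaks off and becomes an exact formula. Iliev \cite{I07} showed that these are the decaying rational solutions of the Korteweg-de Vries hierarchy \cite{AM,AMM}, which also form the rank-one family in the bispectral problem \cite{DG}. In \cite{I21} he introduced Hadamard's coefficients $H_k^j(x,y)$ for the equation $\pd_tv=\pm\cL v$, where
\begin{equation}\label{1.1}
\cL=\pd_x^N+u_{N-2}(x)\pd_x^{N-2}+\cdots+u_0(x),\qquad N\geq2,
\end{equation}
and settled the same question in every order. According to \cite[Theorem~6.1]{I21}, the expansion is finite precisely when the $u_j$ vanish at infinity and $\cL$ lies in a rank-one commutative ring whose spectral curve is rational with a single cusp, and also precisely when $\cL$ comes from a point of the Grassmannian $\Gr_0^{(N)}$.

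The proof in \cite{I21} starts from a formula for $H_k^j$ in terms of the formal resolvent of $\cL$, extending \cite{I05}. One direction then rests on the theorem of Burchnall and Chaundy \cite{BC} on the identity $P^n=Q^m$. The other uses Sato's formulas and the polynomiality of the tau-function to bound the degree of the numerator of $H_k^j$. The link with spectral curves comes from the Krichever correspondence and the results of Segal and Wilson \cite{SW}. The difficulty of avoiding the tau-function is pointed out in \cite[Remark~6.3]{I21}.

Here we prove the full theorem without quoting any of these results. We attach to each term of the heat expansion an elementary function of a spectral variable $z$, and we examine it at $z=0$ instead of $z=\infty$. The term containing $H_k^j$ has a pole of order exactly $kN-j$. Every positive order occurs once, except for the orders congruent to $1$ modulo $N$, and these are ruled out by the vanishing of one residue. A finite heat kernel is therefore the same thing as a finite eigenfunction with zero residue. Cauchy's formula for repeated integration turns this into the pair of identities
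\begin{equation}\label{1.2}
\cL\cV=\cV\pd_x^N,\qquad \cU\cV=\pd_x^c
\end{equation}
for monic differential operators $\cU$ and $\cV$, which are easy to compare with the other two conditions. The argument applies to smooth coefficients on any interval. It also keeps track of $c$, and so extends the sharp second-order result \cite[Theorem~1.1]{I07} to all $N$.

Several ingredients come from earlier work. The operator $T$ in Section~\ref{se3} is the substitution for $t$ made in \cite[(4.9)--(4.10)]{I21}, written in the spectral variable. The residue condition is the bilinear identity of \cite{DJKM}, which was combined with a property of Laguerre polynomials in \cite{I07} to treat $N=2$. Factorizations such as \eqref{1.2} go back to \cite{BC}. They are a standard tool in the bispectral problem \cite{BHY}, and they occur in the proof of \cite[Lemma~6.2]{I21}. Lemma~\ref{le4.3} is a form of the theorem in \cite{BC}, which we prove by the classical device of a greatest common right divisor. The description of $\Gr_0$ by linear conditions follows \cite{SW,Wilson}. What we add is the direct passage between Hadamard's recursion and \eqref{1.2}.

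The plan of the paper is the following. In Section~\ref{se2} we recall the definition of Hadamard's coefficients and isolate the three rules on which it depends. In Section~\ref{se3} we show that the expansion terminates if and only if \eqref{1.2} can be solved. The classification is stated and proved in Section~\ref{se4}, and Section~\ref{se5} illustrates the method.

\section{The heat kernel of an $N$-th order operator}\label{se2}

Throughout, $I$ is an open interval, $\cD$ is the ring of differential operators with smooth complex-valued coefficients on $I$, and $\cL\in\cD$ has the form \eqref{1.1}. We take $\ka=(-1)^{N/2+1}$ for even $N$, and either sign $\ka=\pm1$ for odd $N$. The free heat kernel
$$v(x,y,t)=\frac{1}{2\pi}\int_{-\infty}^{\infty}e^{i(x-y)s+\ka t(is)^N}\,ds$$
satisfies the heat equation $\pd_tv=\ka\pd_x^Nv$ and the higher Airy equation $\ka Nt\,\pd_x^{N-1}v=-(x-y)v$. Hence the functions $e_{k,j}=t^k\pd_x^jv$, where $k,j\geq0$, obey the rules
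\begin{subequations}\label{2.1}
\begin{align}
\pd_xe_{k,j}&=e_{k,j+1},\label{2.1a}\\
\pd_te_{k,j}&=\ka e_{k,j+N}+ke_{k-1,j},\label{2.1b}\\
\ka Ne_{k+1,j+N-1}&=-(x-y)e_{k,j}-je_{k,j-1}.\label{2.1c}
\end{align}
\end{subequations}

By an {\em array} we mean a family $h=(h_k^j)$ of smooth functions on $I\times I$, indexed by $k\geq0$ and $0\leq j\leq N-2$, with $h_0^j=\delta_{j0}$. All sums over $k,j$ run over this range. Define $\cL_i\in\cD$ by
$$e^{-xz}\,\cL\, e^{xz}=z^N+\sum_{i=0}^{N-1}z^i\cL_i,\qquad\text{so that}\quad\cL_{N-1}=N\pd_x.$$
For a function $f(x,y)$, the first two rules give
$$(\pd_t-\ka\cL)(fe_{k,j})=kfe_{k-1,j}-\ka\sum_{i=0}^{N-1}(\cL_if)\,e_{k,j+i}.$$
Take $f=h_k^j$. One application of \eqref{2.1c} removes each term with $j+i\geq N-1$; there are no such terms for $k=0$, since $\cL_{N-1}1=0$. We obtain
\begin{equation}\label{2.2}
(\pd_t-\ka\cL)\sum_{k,j}h_k^je_{k,j}=\sum_{k,j}F_k^j(h)\,e_{k,j},
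\end{equation}
where
$$F_k^j(h)=(k+1)h_{k+1}^j+(x-y)\pd_xh_{k+1}^j-G_k^j,$$
and $G_k^j$ is a linear differential expression in the $h_k^i$ and in the $h_{k+1}^i$ with $i>j$. The only smooth solution of $F_k^j(h)=0$ is
\begin{equation}\label{2.3}
h_{k+1}^j(x,y)=\int_0^1s^k\,G_k^j(y+s(x-y),y)\,ds.
\end{equation}
Thus exactly one array $H$ satisfies $F_k^j(H)=0$ for all $k,j$. Its entries are {\em Hadamard's coefficients}, and the formal series $\cH=\sum H_k^je_{k,j}$ is the {\em heat kernel} of $\pd_t-\ka\cL$. This is the definition in \cite[Section~3]{I21}.

\section{Hadamard's coefficients and factorizations of $\pd_x^c$}\label{se3}

The rules \eqref{2.1} have a second realization, in which $\pd_t$ becomes multiplication by $\la=\ka z^N$. Put
$$Tf=-\pd_z\left(\frac{f}{\ka Nz^{N-1}}\right),\qquad \he_{k,j}=T^k\bigl(z^je^{(x-y)z}\bigr).$$
The operator $T$ commutes with $\pd_x$ and with functions of $x,y$, and
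$$\la T-T\la=1,\qquad T(\ka Nz^{N-1}f)=-\pd_zf.$$
These facts give \eqref{2.1} with $\he_{k,j}$ and $\la$ in place of $e_{k,j}$ and $\pd_t$. The computation leading to \eqref{2.2} can therefore be repeated word for word. For an array with finitely many nonzero entries it yields
\begin{equation}\label{3.1}
\ka(z^N-\cL)R_h=\sum_{k,j}F_k^j(h)\,\he_{k,j},\qquad\text{where}\quad R_h=\sum_{k,j}h_k^j\,\he_{k,j}.
\end{equation}
Both sums are finite. Below, $\res$ is the ordinary residue at $z=0$, and $c$ is a nonnegative integer.

\begin{Lemma}\label{le3.1}
We have $H_k^j=0$ whenever $kN-j>c$ if and only if there is a function
\begin{equation}\label{3.2}
R=\left(1+\sum_{n=1}^{c}\om_n(x,y)z^{-n}\right)e^{(x-y)z},\qquad\om_n\in C^\infty(I\times I),
\end{equation}
such that $\cL R=z^NR$ and $\res R=0$.
\end{Lemma}

\begin{proof}
We need two properties of the functions $\he_{k,j}$ with $0\leq j\leq N-2$. First,
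\begin{equation}\label{3.3}
T\bigl(z^ne^{(x-y)z}\bigr)=\frac{\ka}{N}\Bigl((N-1-n)z^{n-N}-(x-y)z^{n-N+1}\Bigr)e^{(x-y)z}.
\end{equation}
For $k\geq1$ it follows that $e^{-(x-y)z}\he_{k,j}$ is a polynomial in $z^{-1}$ over $\Cset[x-y]$, with no constant term, of degree $kN-j$, whose leading coefficient is a {\em nonzero number}. These degrees run once through the positive integers $n\not\equiv1\pmod N$. In particular, for fixed $x,y$ the $\he_{k,j}$ with $k\geq0$ have distinct orders at $z=0$, so they are linearly independent.

Second, integration by parts gives $\res(\la^\ell Tf)=\ell\res(\la^{\ell-1}f)$. Since $\he_{0,j}$ is entire in $z$, we get
\begin{equation}\label{3.4}
\res(z^{N\ell}\he_{k,j})=0\qquad\text{for all }\ell\geq0.
\end{equation}

If $H_k^j=0$ for $kN-j>c$, then $R=R_H$ has the form \eqref{3.2}, and it has the required properties by \eqref{3.1} and \eqref{3.4}.

Conversely, let $R$ be as in the statement. Then
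\begin{equation}\label{3.5}
\res(z^{N\ell}R)=0\qquad\text{for all }\ell\geq0,
\end{equation}
because the left-hand side equals $\cL^\ell(\res R)$. Let $n\geq1$ be the largest index with $\om_n\not\equiv0$, if there is one. Since $\om_n=\res(z^{n-1}R)$, equation \eqref{3.5} shows that $n\not\equiv1\pmod N$. Hence $n=kN-j$ with $k\geq1$ and $0\leq j\leq N-2$, and we can lower the order of the pole by subtracting a constant multiple of $\om_n\he_{k,j}$. The difference still satisfies \eqref{3.2} and \eqref{3.5}, so we may continue until only $\he_{0,0}$ is left. This proves that $R=R_h$ for an array with $h_k^j=0$ for $kN-j>c$. By \eqref{3.1} and linear independence all $F_k^j(h)$ vanish, and therefore $h=H$.
\end{proof}

Call a formal series $\psi=1+\sum_{n\geq1}\psi_n(x)z^{-n}$ with $\psi_n\in C^\infty(I)$ an {\em amplitude} if $\cL(\psi e^{xz})=z^N\psi e^{xz}$. With $\psi_0=1$ and $\psi_n=0$ for $n<0$, this equation reads
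\begin{equation}\label{3.6}
N\psi_n'=-\sum_{i=1}^{N-1}\cL_{N-1-i}\,\psi_{n-i},\qquad n\geq1.
\end{equation}
An amplitude is thus determined by its value at one point of $I$. Multiplying it by an element of $1+z^{-1}\Cset[[z^{-1}]]$ gives another amplitude, so any two amplitudes differ by such a factor.

\begin{Theorem}\label{th3.2}
We have $H_k^j=0$ whenever $kN-j>c$ if and only if there are monic operators $\cU,\cV\in\cD$ such that
\begin{equation}\label{3.7}
\cL\cV=\cV\pd_x^N\qquad\text{and}\qquad\cU\cV=\pd_x^c.
\end{equation}
\end{Theorem}

\begin{proof}
Monic operators of orders $a$ and $b$, with $a+b=c$, can be written uniquely as
$$\cV=\sum_{i=0}^a\psi_i(x)\,\pd_x^{a-i},\qquad\cU=\sum_{j=0}^b\pd_x^{b-j}\cdot\phi_j(x),\qquad\psi_0=\phi_0=1.$$
To such a pair we attach the function
\begin{equation}\label{3.8}
R=\left(\sum_{i=0}^a\psi_i(x)z^{-i}\right)\left(\sum_{j=0}^b\phi_j(y)z^{-j}\right)e^{(x-y)z},
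\end{equation}
which has the form \eqref{3.2}. Clearly $\cL R=z^NR$ if and only if $\cL\cV=\cV\pd_x^N$.

Let $x_*$ be either end of $I$, possibly infinite. Every monic differential operator acts bijectively on the space of smooth functions vanishing near $x_*$. On this space $\pd_x^{-n}$, for $n\geq1$, is integration from $x_*$ to $x$ against $(x-y)^{n-1}/(n-1)!=\res(z^{-n}e^{(x-y)z})$. Consequently
$$\cV\pd_x^{-c}\,\cU f=\sum_{i,j}\psi_i\,\pd_x^{-i-j}(\phi_jf)=f+\int_{x_*}^x(\res R)(x,y)f(y)\,dy.$$
The operator on the left is the identity exactly when $\cU\cV=\pd_x^c$. Using both ends of $I$, we see that $\res R=0$ on $I\times I$ if and only if $\cU\cV=\pd_x^c$.

By Lemma~\ref{le3.1}, it remains to show that every solution $R=r(x,y,z)e^{(x-y)z}$ of $\cL R=z^NR$ of the form \eqref{3.2} splits as in \eqref{3.8}. For each $y$, the factor $r$ is an amplitude which is a polynomial in $z^{-1}$. Choose a polynomial amplitude $\psi$ of the least possible degree $a$. The polynomials $\psi(x,\cdot)$, $x\in I$, have no common root, since cancelling it would lower the degree. By the observation preceding the theorem,
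$$r(x,y,z)=\psi(x,z)\phi(y,z),$$
where $\phi=r(x_0,y,z)/\psi(x_0,z)$, for any $x_0\in I$, is a series in $z^{-1}$ with smooth coefficients and constant term $1$. For fixed $y$ it is a rational function of $z^{-1}$. As $x_0$ is arbitrary and there is no common root, it has no finite poles, so it is a polynomial. Choosing $x_0$ with $\psi_a(x_0)\neq0$ shows that its degree is at most $c-a$. This gives \eqref{3.8}.
\end{proof}

\section{Operators with a finite heat kernel}\label{se4}

We first explain the terms in the classification. By a ring of differential operators we mean a $\Cset$-subalgebra of $\cD$. A commutative ring $\cA$ has {\em rank one} if the orders of its elements have no common divisor greater than $1$. A singular point of the curve $\Spec(\cA)$ is {\em cusp-like} if it has only one preimage in the normalization.

Let $\sH_+\subset L^2(S^1)$ be the closed span of $1,z,z^2,\dots$. The Grassmannian $\Gr_0$ of \cite{SW} is the set of subspaces $W$ such that $z^m\sH_+\subset W\subset z^{-m}\sH_+$ for some $m$, and the projection $W\to\sH_+$ has index zero. The latter condition says that $W$ has codimension $m$ in $z^{-m}\sH_+$. The points with $z^NW\subset W$ form $\Gr_0^{(N)}$. The {\em Baker function} $\Psi_W(x,\cdot)$ is the element of $W$ of the form $(1+\sum_{i\geq1}\psi_i(x)z^{-i})e^{xz}$; we shall see that it exists and is unique for all but finitely many $x$. As in \cite{I21}, the notation $\cL=\cK_{z^N}$ means that $\cL\Psi_W=z^N\Psi_W$.

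The equivalence of the first three conditions below is \cite[Theorem~6.1]{I21}.

\begin{Theorem}\label{th4.1}
Let $\cL$ be as in \eqref{1.1}. Each of the following statements implies the others.
\begin{enumerate}[\rm(i)]
\item All but finitely many of the coefficients $H_k^j$ vanish identically.
\item There is a rank-one commutative ring $\cA\ni\cL$ such that $\Spec(\cA)$ is a rational curve whose only singular point is cusp-like, and all $u_j$ vanish at $x=\infty$.
\item $\cL=\cK_{z^N}$ for some $W\in\Gr_0^{(N)}$.
\item Equations \eqref{3.7} hold for some $c$ and some monic $\cU,\cV\in\cD$.
\end{enumerate}
\end{Theorem}

The proof will show that the first half of (ii) forces the $u_j$ to be rational functions, so the second half makes sense for any interval $I$. The equivalence (i)$\Leftrightarrow$(iv) follows at once from Theorem~\ref{th3.2}.

\begin{proof}[Proof of {\rm(iii)}$\Leftrightarrow${\rm(iv)}]
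To an $m$-dimensional space $E\subset\Cset[x]$ we attach
$$W_E=z^{-m}\{g\in\sH_+:\ (g(\pd_x)p)(0)=0\text{ for all }p\in E\}\in\Gr_0.$$
Every point of $\Gr_0$ is obtained in this way, because the pairing $(g(\pd_x)p)(0)$ identifies the dual of $\sH_+/z^{2m}\sH_+$ with the polynomials of degree less than $2m$. Since $W_E\subset z^{-m}\sH_+$, a Baker function must have the form $z^{-m}\cV e^{xz}$ with $\cV=\sum_{i=0}^m\psi_i\pd_x^{m-i}$ monic. By Taylor's formula, the pairing of $z^ie^{xz}$ with $p$ is $p^{(i)}(x)$. Hence $z^{-m}\cV e^{xz}$ lies in $W_E$ if and only if $(\cV p)(x)=0$ for all $p\in E$. Away from the zeros of the Wronskian of $E$ we therefore have
$$\Psi_{W_E}=z^{-m}\cV_Ee^{xz},$$
where $\cV_E$ is the monic operator of order $m$ with kernel $E$. Its coefficients are rational, and $\cL\Psi_{W_E}=z^N\Psi_{W_E}$ is equivalent to $\cL\cV_E=\cV_E\pd_x^N$.

If (iv) holds, then $E=\ker\cV$ consists of polynomials and is preserved by $\pd_x^N$. Thus $z^NW_E\subset W_E$ and $\cV=\cV_E$, which gives (iii).

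If (iii) holds with $W=W_E$, the rational functions $\psi_n$ satisfy \eqref{3.6}. By induction on $n$ they have no poles in $I$, so $\cV_E\in\cD$. Choose $c$ with $\pd_x^cE=0$ and divide $\pd_x^c$ on the right by $\cV_E$. The remainder has order less than $m$ and annihilates $E$, so it is zero. This gives (iv).
\end{proof}

For condition (ii) we need two lemmas. The first one computes the limit of $\cL$ at infinity.

\begin{Lemma}\label{le4.2}
Let $\cV\in\cD$ be monic with $\ker\cV\subset e^{-\al x}\Cset[x]$, where $\al\in\Cset$. If $\cL\cV=\cV g(\pd_x)$ for a polynomial $g$, then the coefficients of $\cL$ are rational and tend to those of $g(\pd_x)$ as $x\to\infty$.
\end{Lemma}

\begin{proof}
Let $w_i$ be the Wronskian of the first $i$ elements of a basis of $\ker\cV$, with $w_0=1$. It is $e^{-i\al x}$ times a nonzero polynomial, and $\cV$ is the product of the factors $\pd_x-w_i'/w_i+w_{i-1}'/w_{i-1}$. So $\cV$ belongs to the ring of operators whose coefficients are rational and bounded at infinity. The same is true of $\cL$, which is the quotient of $\cV g(\pd_x)$ by the monic operator $\cV$. Evaluation at $x=\infty$ is a homomorphism from this ring to $\Cset[\pd_x]$. Apply it to $\cL\cV=\cV g(\pd_x)$ and cancel the image of $\cV$.
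\end{proof}

From now on we regard $\cD$ as a subring of the ring of formal pseudo-differential operators $\sum_{i\leq n}a_i(x)\pd_x^i$, in which every monic element is invertible.

\begin{Lemma}\label{le4.3}
Let $\cP=\pd_x+\al+p(x)\pd_x^{-1}+\cdots$ with $\al\in\Cset$, and suppose that $\cP^n\in\cD$ for all $n\geq c$. Then there are monic $\cU,\cV\in\cD$ with
$$\cP\cV=\cV(\pd_x+\al)\qquad\text{and}\qquad\cU\cV=(\pd_x+\al)^c.$$
\end{Lemma}

\begin{proof}
The left ideal $J=\sum_{n\geq c}\cD\cP^n$ of $\cD$ satisfies $J\cP\subset J$. Suppose that it has a monic generator $\cU$. Then there are monic differential operators $\cQ,\cV$ with
\begin{equation}\label{4.1}
\cU\cP=\cQ\,\cU,\qquad\cP^c=\cV\cU.
\end{equation}
The two leading terms of the first equation give $\cQ=\pd_x+\al$. Hence $\cU\cV=\cU\cP^c\cU^{-1}=\cQ^c$ and $\cP\cV=\cP^{c+1}\cU^{-1}=\cV\cQ$, as required.

Over a field of coefficients, the Euclidean algorithm would supply $\cU$. For smooth coefficients we obtain \eqref{4.1} on all of $I$ as follows. Let $K=\ker\cP^c\subset C^\infty(I)$ and $E=\bigcap_{n\geq c}\ker\cP^n$. We claim that $J$ is the annihilator of $E$ in $\cD$. Since the Wronskian of $K$ has no zeros, restriction $\cD\to\mathrm{Hom}_{\Cset}(K,C^\infty(I))$ is surjective with kernel $\cD\cP^c$. The operators $\cP^n$, $n\geq c$, act on the finite-dimensional space $K$ with common kernel $E$. So if $\cB\in\cD$ annihilates $E$, then by linear algebra $\cB$ agrees on $K$ with a finite sum $\sum\cB_n\cP^n$, where $\cB_n\in\cD$. The difference lies in $\cD\cP^c$, which proves the claim.

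Let $f_1,\dots,f_d$ be a basis of $E$ and $\Delta$ its Wronskian. The $f_i$ solve $\cP^cf=0$, so their Taylor series at a point are linearly independent, and $\Delta\not\equiv0$. By the claim, the operator $\cU_0=\Wr(f_1,\dots,f_d,\cdot\,)$ lies in $J$, and hence so does $\cU_0\cP$. On a connected component $I'$ of $\{\Delta\neq0\}$, the operator $\cU=\Delta^{-1}\cU_0$ is monic with kernel $E$. It divides on the right the differential operators $\cU\cP$ and $\cP^c$, since they annihilate $E$. Thus \eqref{4.1} holds on $I'$. As $\cU=\pd_x^d-(\Delta'/\Delta)\pd_x^{d-1}+\cdots$, the coefficient of $\pd_x^{d-1}$ in $\cU\cP=(\pd_x+\al)\cU$ gives $(\Delta'/\Delta)'=-p$. Since $p$ is smooth on $I$, the function $\Delta$ cannot tend to zero at an endpoint of $I'$ lying in $I$. Therefore $I'=I$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Leftrightarrow${\rm(iv)}]
Assume (iv). Replacing $\cU$ by $\pd_x^2\cU$, we may suppose that $c\geq2$. Let
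$$A=\Cset[z^N]+z^c\Cset[z],\qquad\cA=\{\cV f(\pd_x)\cV^{-1}:f\in A\}.$$
We have $\cV\pd_x^N\cV^{-1}=\cL$ and $\cV\pd_x^n\cV^{-1}=\cV\pd_x^{n-c}\cU$ for $n\geq c$. So $\cA$ is a commutative ring of differential operators of rank one containing $\cL$. Its spectral curve $\Spec(A)$ is rational, with a cusp at $z=0$ and no other singular point. The $u_j$ vanish at infinity by Lemma~\ref{le4.2}.

Now assume (ii). An operator commuting with $\cL$ has constant leading coefficient. Hence the field of fractions of $\cA$ consists of pseudo-differential operators with constant leading coefficients. Inside this field, the normalization $\tilde\cA$ is the ring of functions on a projective line with finitely many points removed.

Only one point is removed. Indeed, take $0\neq\cB_0\in\cA$ with $\cB_0\tilde\cA\subset\cA$. A nonzero $\cB\in\tilde\cA$ cannot have negative order, since $\cB_0\cB^n\in\cD$ for all $n$. A unit of $\tilde\cA$ therefore has order zero and equals its leading coefficient, so all units are constant. Thus $\tilde\cA=\Cset[\cP]$, and if we choose $\cP$ to vanish above the cusp, then
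\begin{equation}\label{4.2}
\cP^c\,\Cset[\cP]\subset\cA\subset\Cset[\cP]\qquad\text{for some }c.
\end{equation}

Since $\cA$ has rank one, $\cP$ has order one, and after rescaling $\cP=\pd_x+\al+\cdots$. Write $\cL=f(\cP)$ with a polynomial $f$. The absence of $\pd_x^{N-1}$ in $\cL$ shows that $\al$ is constant. Lemma~\ref{le4.3} now gives monic $\cU,\cV\in\cD$ with
$$\cL\cV=\cV f(\pd_x+\al),\qquad\cU\cV=(\pd_x+\al)^c.$$
By Lemma~\ref{le4.2} the $u_j$ are rational, and their vanishing at infinity means that $f(z)=(z-\al)^N$. If $\al=0$, we have obtained (iv). If $\al\neq0$, then $f'(0)\neq0$, so $f$ generates the algebra $\Cset[z]/(z^c)$. By \eqref{4.2} this forces $\cA=\Cset[\cP]$, and the curve would have no singular point.
\end{proof}

We can also read off the place where the expansion stops. Let $\cL^{1/N}=\pd_x+O(\pd_x^{-1})$ denote the unique monic $N$-th root of $\cL$.

\begin{Corollary}\label{co4.4}
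We have $H_k^j=0$ whenever $kN-j>c$ if and only if $\cL^{n/N}$ is a differential operator for every $n\geq c$.
\end{Corollary}

\begin{proof}
Equations \eqref{3.7} give $\cL^{n/N}=\cV\pd_x^{n-c}\cU$. For the converse, apply Lemma~\ref{le4.3} to $\cP=\cL^{1/N}$ to obtain \eqref{3.7}. Theorem~\ref{th3.2} completes the proof.
\end{proof}

For $N=2$ and $c=2n-1$, this says that $H_n^0=0$ if and only if $\cL^{(2n-1)/2}$ is a differential operator, which is \cite[Theorem~1.1]{I07}.

\begin{Remark}\label{re4.5}
Theorem~\ref{th4.1} remains true if smooth rational curves are admitted in (ii). In that case $\cA=\Cset[\cP]$, so $\cP=\pd_x+\al$ and $\cL=\pd_x^N$. With this convention one may also require $\cA$ to be the whole centralizer of $\cL$. Indeed, suppose that (iv) holds and $\cB\in\cD$ commutes with $\cL$. Then $\cV^{-1}\cB\cV$ commutes with $\pd_x^N$, so it is a series $g(\pd_x)$ with constant coefficients. Since $\pd_x^cg(\pd_x)^n=\cU\cB^n\cV\in\cD$ for all $n$, this series is a polynomial. The centralizer is thus isomorphic to a ring between $A$ and $\Cset[z]$.
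\end{Remark}

\begin{Remark}\label{re4.6}
It makes no difference if the vanishing in (i) is required only near the diagonal. Suppose that, for some $k\geq1$, all $H_k^j$ vanish there. By \eqref{2.3}, condition (i) holds on a small interval around each point of $I$, so the $u_j$ are locally rational, and hence analytic on $I$. By \eqref{2.3} again, Hadamard's coefficients are analytic on $I\times I$, and those which vanish near the diagonal vanish everywhere.
\end{Remark}

\section{An explicit example}\label{se5}

The proof of Lemma~\ref{le3.1} is also an algorithm for computing Hadamard's coefficients from $\cU$ and $\cV$, beginning with the last one.

\begin{Example}
On $I=(0,\infty)$ take
$$\cV=\pd_x-\frac2x,\qquad\cU=\pd_x^2+\pd_x\cdot\frac2x+\frac{2}{x^2}=\pd_x^2+\frac2x\pd_x,$$
so that $\cU\cV=\pd_x^3$. For each $N\geq3$, the operator $\cL=\cV\pd_x^{N-3}\cU$ satisfies \eqref{3.7} with $c=3$; for $N=3$ it is $\pd_x^3-6x^{-2}\pd_x$. By Theorem~\ref{th3.2}, the only coefficients with $k\geq1$ that can be nonzero are $H_1^{N-3}$ and $H_1^{N-2}$. Using \eqref{3.3} and \eqref{3.8}, the equation $R=R_H$ becomes
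\begin{align*}
&\left(1-\frac{2}{xz}\right)\left(1+\frac{2}{yz}+\frac{2}{y^2z^2}\right)\\
&\qquad=1+\frac{\ka}{N}H_1^{N-3}\left(\frac{2}{z^3}-\frac{x-y}{z^2}\right)+\frac{\ka}{N}H_1^{N-2}\left(\frac{1}{z^2}-\frac{x-y}{z}\right).
\end{align*}
Comparing the coefficients of $z^{-3}$ and then of $z^{-2}$, we find
$$H_1^{N-3}=-\frac{2\ka N}{xy^2},\qquad H_1^{N-2}=-\frac{2\ka N}{xy}.$$
These are the values in \cite[Remark~7.2]{I21} when the parameters $s_1,s_2$ used there are zero.
\end{Example}

\end{document}
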